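\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathrm{s}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[The Kadec-Pe{\l}czy\'nski dichotomy via singular functionals]
{The Kadec-Pe{\l}czy\'nski dichotomy for preduals of JBW$^*$-algebras via singular functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Fern\'andez-Polo, Peralta and Ram\'irez: any bounded sequence in the predual of a JBW$^*$-algebra has a subsequence which becomes relatively weakly compact once its compressions by suitable mutually orthogonal projections are subtracted. The projections are chosen in the kernel of a single singular functional, built from weak$^*$ cluster points. Only textbook properties of JBW$^*$-algebras are assumed.
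\end{abstract}

\maketitle

\section{Introduction}

The subsequence splitting lemma goes back to M.I. Kadec and A. Pe{\l}czy\'nski \cite{KP}. It says that a bounded sequence in $L_1[0,1]$ is, after passing to a subsequence, the sum of a disjointly supported sequence and a relatively weakly compact one. N. Randrianantoanina \cite{Ran} extended it to preduals of von Neumann algebras, and Y. Raynaud and Q. Xu \cite{RX} obtained a second proof from the structure of ultrapowers of non-commutative $L_p$-spaces.\smallskip

The Jordan version is due to F.J. Fern\'andez-Polo, A.M. Peralta and M.I. Ram\'irez \cite[Corollary 4.3]{FPR}. If $M$ is a JBW$^*$-algebra and $(\phi_n)$ is bounded in $M_*$, it provides a subsequence $(\phi_{\tau(n)})$ and mutually orthogonal projections $p_n\in M$ for which the functionals $\psi_n=\phi_{\tau(n)}P_2(p_n)$ and $\xi_n=\phi_{\tau(n)}-\psi_n$ satisfy:
\begin{enumerate}[$(a)$]
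\item $\{\xi_n:n\in\mathbb N\}$ is relatively weakly compact;
\item $\xi_nQ(p_n)=0$ and $\psi_nQ(p_n)^2=\psi_n$ for all $n$.
\end{enumerate}
The same holds with a decreasing strong$^*$-null sequence of projections in place of an orthogonal one \cite[Theorem 4.2]{FPR}. The proof in \cite{FPR} follows the plan of \cite{Ran}. It uses the structure theory of JBW-algebras, the weak compactness criteria of \cite{Pe} and Rosenthal's $\ell_1$-theorem, and its central step is a long induction showing that a modulus of uniform integrability is attained \cite[Theorem 3.9]{FPR}. Peralta and H. Pfitzner \cite{PP} later proved a splitting lemma for preduals of JBW$^*$-triples by ultrapower methods.\smallskip

In this note we prove both forms of the theorem at once (Theorem \ref{t main}), without any of these tools. For a sequence of positive functionals, let $\alpha$ be the supremum of the norms of the singular parts of its weak$^*$ cluster points. Countably many singular parts determine $\alpha$, and a weighted sum of them is one singular functional. Choosing projections in its kernel, one after another, we capture the mass $\alpha$ on an orthogonal sequence (Proposition \ref{p select}). No singular mass is then left, so all cluster points of the remainders are normal, which is what relative weak compactness means (Theorem \ref{t positive}).\smallskip

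Several of the ideas are borrowed. Removing as much concentrated mass as possible is the classical strategy, and it is also that of \cite{Ran,FPR}. The normal-singular decomposition and the maximality argument in Lemma \ref{l kernel} are due to M. Takesaki for von Neumann algebras \cite{Ta58,Ta59} (see \cite[Theorems III.2.14 and III.3.8]{Ta}); we include their Jordan proofs. Proving weak compactness by showing that cluster points are normal is familiar from the work of Takesaki and C.A. Akemann \cite{Ta58,Ak}. Our contribution is the argument of Section 3, where measuring the mass by singular parts replaces both the attainment theorem and the subsequent orthogonalisation of the projections.

\subsection{Background and notation}

Throughout, $M$ is a JBW$^*$-algebra, that is, a JB$^*$-algebra which is the dual of a Banach space $M_*$. We view $M_*$ as a closed subspace of $M^*$ and call its elements \emph{normal}. For $a,x\in M$ and a projection $p\in M$ (possibly zero) we write
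$$M_a(x)=a\circ x,\qquad P_2(p)=2M_p^2-M_p,\qquad Q(p)(x)=P_2(p)(x^*).$$
The composition of a functional $\varphi$ with an operator $T$ is denoted by $\varphi T$.\smallskip

We use the following standard facts. They can be found, for the self-adjoint part of $M$, in \cite[Chapters 3 and 4]{HS} or \cite[Chapters 1 and 2]{AS}; see \cite{Ed} for the passage to complex scalars.

\begin{enumerate}[(F1)]
\item $M$ is unital, its involution is weak$^*$-continuous and its product is separately weak$^*$-continuous. Each $\phi\in M_*$ can be written as $\phi^1-\phi^2+i(\phi^3-\phi^4)$ with $\phi^j\in M_*$ positive and $\|\phi^j\|\le\|\phi\|$. A positive $\varphi\in M^*$ satisfies $\|\varphi\|=\varphi(1)$ and the Cauchy-Schwarz inequality $|\varphi(x\circ y^*)|^2\le\varphi(x\circ x^*)\,\varphi(y\circ y^*)$.

\item $P_2(p)$ is a positive idempotent operator. If $p\le q$ are projections, then $q-p$ is a projection and $P_2(q)P_2(p)=P_2(p)$. Projections $p,q$ are orthogonal exactly when $p\le 1-q$, and then $p+q$ is a projection. An increasing net of projections converges weak$^*$ to its supremum, which is a projection.

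\item The range of $P_2(p)$ is a JBW$^*$-subalgebra with unit $p$. By the spectral theorem, its positive elements are norm limits of linear combinations, with non-negative coefficients, of projections below $p$.

\item $M^{**}$ is a JBW$^*$-algebra containing $M$ as a unital JB$^*$-subalgebra, and positive elements of $M^*$ are positive on $M^{**}$. Every weak$^*$-closed self-adjoint ideal of $M^{**}$ equals $z\circ M^{**}$ for a central projection $z$. The operators $M_z$ and $M_{1-z}$ are then positive idempotents which commute with all multiplication operators.
\end{enumerate}

\section{Preliminaries: Singular Functionals and Compressions}

We begin with the decomposition of a functional into its normal and singular parts.

\begin{lemma}\label{l singular}
There is a contractive linear projection $\varphi\mapsto\varphi^{\s}$ on $M^*$, with kernel $M_*$, such that:
\begin{enumerate}[$(a)$]
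\item $0\le\varphi^{\s}\le\varphi$ whenever $\varphi\ge0$;
\item $(\varphi P_2(p))^{\s}=\varphi^{\s}P_2(p)$ for all $\varphi\in M^*$ and all projections $p\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $M_*$ in $M^{**}$. By (F1), $I$ is self-adjoint and $M\circ I\subseteq I$. Since $I$ is weak$^*$-closed and $M$ is weak$^*$-dense, $I$ is an ideal, so $I=z\circ M^{**}$ as in (F4). Put $\varphi^{\s}(x)=\varphi(z\circ x)$. Then $\varphi^{\s}=0$ if and only if $\varphi$ vanishes on $I$, which by the Hahn-Banach theorem means that $\varphi\in M_*$. The other assertions hold because $\|z\|\le1$, and $M_z$ and $M_{1-z}$ are positive idempotents commuting with $M_p$.
\end{proof}

We write $\varphi^{\nor}=\varphi-\varphi^{\s}\in M_*$, and call $\varphi$ \emph{singular} if $\varphi=\varphi^{\s}$. The singular functionals form a norm-closed subspace of $M^*$. Takesaki's argument \cite{Ta59} shows that the positive ones vanish on large projections.

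\begin{lemma}\label{l kernel}
Let $\sigma,\rho\in M^*$ be positive, with $\sigma$ singular and $\rho$ normal. For every projection $e\in M$ and every $\varepsilon>0$ there is a projection $p\le e$ with $\sigma(p)=0$ and $\rho(p)>\rho(e)-\varepsilon$.
\end{lemma}

\begin{proof}
Rescaling $\sigma$, we may suppose that $\sigma(1)<\varepsilon$. Let $\mathcal S$ be the set of projections $q\le e$ with $\rho(q)\le\sigma(q)$. It contains $0$. It also contains the supremum $q$ of any chain $(q_i)$ in $\mathcal S$, because
$$\rho(q)=\sup_i\rho(q_i)\le\sup_i\sigma(q_i)\le\sigma(q).$$
By Zorn's lemma $\mathcal S$ has a maximal element $q$. Put $p=e-q$, so that $\rho(e)-\rho(p)=\rho(q)\le\sigma(q)<\varepsilon$.

Every projection $r\le p$ satisfies $\sigma(r)\le\rho(r)$, for otherwise $q+r$ would be a strictly larger element of $\mathcal S$. Hence $\sigma P_2(p)\le\rho P_2(p)$, by (F2) and (F3). Taking singular parts gives $\sigma P_2(p)\le0$, and evaluating at $1$ gives $\sigma(p)=0$.
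\end{proof}

The only estimate we need is a form of the Cauchy-Schwarz inequality (compare \cite[Lemma 3.7]{FPR}).

\begin{lemma}\label{l CS}
Let $\varphi\in M^*$ be positive with $\|\varphi\|\le1$, and let $p\le q$ be projections in $M$. Then
$$\|\varphi P_2(q)-\varphi P_2(p)\|\le5\,\varphi(q-p)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $\psi=\varphi P_2(q)$ and $r=1-p$. By (F2), $\psi$ is positive, $\|\psi\|\le1$, $\psi P_2(p)=\varphi P_2(p)$ and $\psi(r)=\varphi(q-p)$. Substituting $M_p=\mathrm{Id}-M_r$ in the definition of $P_2(p)$ gives $x-P_2(p)(x)=r\circ y$ for $x\in M$, where $y=3x-2\,r\circ x$. Therefore
$$|\varphi P_2(q)(x)-\varphi P_2(p)(x)|=|\psi(r\circ y)|\le\psi(r)^{1/2}\|y\|\le5\,\varphi(q-p)^{1/2}\|x\|,$$
as required.
\end{proof}

\section{The dichotomy for sequences of positive normal functionals}

In this section $(\omega_n)$ is a sequence of positive functionals in the closed unit ball of $M_*$. Its weak$^*$ cluster points in $M^*$ form a non-empty set $C$ of positive functionals, and we define
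$$\alpha=\sup\{\omega^{\s}(1):\omega\in C\}\in[0,1].$$

\begin{proposition}\label{p select}
There are a subsequence $(\omega_{\tau(n)})$ and mutually orthogonal projections $p_n\in M$ such that
\begin{equation}\label{eq mass}
\omega_{\tau(n)}(p_n)>\alpha-\frac1n\qquad(n\in\mathbb N).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\sigma_n\in C$ with $\sigma_n^{\s}(1)>\alpha-1/n$. The functional
$$\sigma=\sum_{n=1}^\infty2^{-n}\sigma_n^{\s}$$
is positive and singular. We construct $\tau(n)$ and $p_n$ recursively, with the additional property $\sigma(p_n)=0$.

Suppose this has been done for all indices below $n$, and let $e=1-\sum_{k<n}p_k$. Since $0\le\sigma_n^{\s}\le2^n\sigma$ and $\sigma(1-e)=0$, we have
$$\sigma_n(e)\ge\sigma_n^{\s}(e)=\sigma_n^{\s}(1)>\alpha-\frac1n.$$
As $\sigma_n$ is a cluster point, there is an index $\tau(n)$, larger than those already chosen, with $\omega_{\tau(n)}(e)>\alpha-1/n$. Lemma \ref{l kernel}, applied with $\rho=\omega_{\tau(n)}$, gives a projection $p_n\le e$ satisfying $\sigma(p_n)=0$ and \eqref{eq mass}.
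\end{proof}

Fix $\tau$ and $(p_n)$ as in the proposition, and let $q_n=\sum_{k\ge n}p_k$. By (F2), these are projections which decrease to $0$ in the weak$^*$ topology. The dichotomy for $(\omega_n)$ is the case $\varphi_n=\omega_{\tau(n)}$, $r_n=p_n$ of the next result.

\begin{theorem}\label{t positive}
Let $\varphi_n\in M_*$ satisfy $0\le\varphi_n\le\omega_{\tau(n)}$, and let $r_n$ be projections with $p_n\le r_n\le q_n$. Then the functionals $\xi_n=\varphi_n-\varphi_nP_2(r_n)$ form a relatively weakly compact subset of $M_*$.
\end{theorem}

\begin{proof}
By the Banach-Alaoglu theorem it suffices to show that the weak$^*$ closure of this bounded set in $M^*$ lies in $M_*$, that is, that every weak$^*$ cluster point $\xi$ of $(\xi_n)$ is normal. Choose a free ultrafilter $\U$ on $\mathbb N$ with $\xi=\lim_{\U}\xi_n$, and consider the weak$^*$ limits
$$\varphi=\lim_{\U}\varphi_n,\qquad\omega=\lim_{\U}\omega_{\tau(n)}.$$
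Then $0\le\varphi\le\omega$ and $\omega\in C$.

Since $p_n\le q_k$ for $n\ge k$, \eqref{eq mass} gives $\omega(q_k)\ge\alpha$ for every $k$. Thus, for $k\ge m$,
$$\alpha\ge\omega^{\s}(1)\ge\omega^{\s}(q_m)\ge\omega^{\s}(q_k)\ge\alpha-\omega^{\nor}(q_k).$$
Letting $k\to\infty$, we obtain
\begin{equation}\label{eq full}
\omega^{\s}(q_m)=\omega^{\s}(1)=\alpha\qquad(m\in\mathbb N).
\end{equation}
As $0\le\varphi^{\s}\le\omega^{\s}$, it follows that $\varphi^{\s}(1-q_m)=0$. Lemma \ref{l CS}, applied to $q_m\le1$, now gives $\varphi^{\s}=\varphi^{\s}P_2(q_m)$. By Lemma \ref{l singular}, this says that
$$\zeta_m:=\varphi-\varphi P_2(q_m)\in M_*.$$

It remains to compare $\xi$ with $\zeta_m$. For $n\ge m$ we have $p_n\le r_n\le q_m$, and so
$$\varphi_n(q_m-r_n)\le\omega_{\tau(n)}(q_m-p_n)\le\omega_{\tau(n)}(q_m)-\alpha+\frac1n.$$
The functional $\xi-\zeta_m$ is the weak$^*$ limit of $\varphi_nP_2(q_m)-\varphi_nP_2(r_n)$ along $\U$. Hence Lemma \ref{l CS}, the weak$^*$ lower semicontinuity of the norm and \eqref{eq full} yield
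$$\|\xi-\zeta_m\|\le5\,\bigl(\omega(q_m)-\alpha\bigr)^{1/2}=5\,\omega^{\nor}(q_m)^{1/2}.$$
The right-hand side tends to $0$ as $m\to\infty$. Since $M_*$ is norm-closed, $\xi\in M_*$.
\end{proof}

\begin{remark}
By Lemma \ref{l singular}, $\omega^{\s}(1)$ is the distance from a positive functional $\omega$ to $M_*$. So $\alpha$ is the value at $\{\omega_n:n\in\mathbb N\}$ of the known measure of weak non-compactness $\operatorname{wk}_{M_*}$. J. Hamhalter, O.F.K. Kalenda, Peralta and Pfitzner \cite[Section 5]{HKPP} relate such measures to subsequence splitting, and use the splitting theorem to study them. None of their results is used here.
\end{remark}

\section{The dichotomy for arbitrary bounded sequences}

In Theorem \ref{t positive} the same projections serve all dominated sequences, so the general case follows by linearity.

\begin{theorem}\label{t main}
Let $M$ be a JBW$^*$-algebra and let $(\phi_n)$ be a bounded sequence in $M_*$. There are a subsequence $(\phi_{\tau(n)})$, mutually orthogonal projections $(p_n)$ and a decreasing strong$^*$-null sequence of projections $(q_n)$ in $M$ with the following property. For either choice $(r_n)=(p_n)$ or $(r_n)=(q_n)$, the decomposition $\phi_{\tau(n)}=\xi_n+\psi_n$ given by
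$$\psi_n=\phi_{\tau(n)}P_2(r_n),\qquad\xi_n=\phi_{\tau(n)}-\phi_{\tau(n)}P_2(r_n)$$
satisfies:
\begin{enumerate}[$(a)$]
\item $\{\xi_n:n\in\mathbb N\}$ is relatively weakly compact in $M_*$;
\item $\xi_nQ(r_n)=0$ and $\psi_nQ(r_n)^2=\psi_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
After rescaling, $\|\phi_n\|\le1/4$ for all $n$. Write $\phi_n=\phi_n^1-\phi_n^2+i(\phi_n^3-\phi_n^4)$ as in (F1), and let $\tau$, $(p_n)$ and $(q_n)$ be given by Section 3 for
$$\omega_n=\phi_n^1+\phi_n^2+\phi_n^3+\phi_n^4.$$
For every positive $\rho\in M_*$ we have $\rho(q_n\circ q_n^*)=\rho(q_n)\to0$, which is the definition of $(q_n)$ being strong$^*$-null. By Theorem \ref{t positive}, the four sets
$$K_j=\bigl\{\phi^j_{\tau(n)}-\phi^j_{\tau(n)}P_2(r_n):n\in\mathbb N\bigr\}\qquad(j=1,2,3,4)$$
are relatively weakly compact. So is $K_1-K_2+i(K_3-K_4)$, and this set contains every $\xi_n$. This proves $(a)$.

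Finally, $P_2(r_n)$ is idempotent and commutes with the involution. Hence $P_2(r_n)Q(r_n)=Q(r_n)$ and $Q(r_n)^2=P_2(r_n)$, which gives $(b)$.
\end{proof}

The choices $(r_n)=(p_n)$ and $(r_n)=(q_n)$ give, respectively, Corollary 4.3 and Theorem 4.2 of \cite{FPR}. Our argument depends on the order of $M$, and we do not claim a new proof of the extension to JBW$^*$-triples, which was conjectured in \cite{FPR} and is the subject of \cite{PP}.

\end{document}
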